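\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{A Simple Construction of Asymptotically Optimal Codes for One Substring Edit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-substring edit overwrites at most $k$ consecutive symbols of a string with at most $k$ new ones. For fixed $k$, Li, Tang, Lou, Gabrys, and Farnoud constructed binary codes that correct one such edit with redundancy $\log n+O(\log\log n)$. We give a short, self-contained proof of their theorem. It uses five markers, one of which the edit must miss, and so needs no analysis of how an edit can move a marker. The proof works over every fixed alphabet and gives redundancy $\log n+4\log\log n+O(1)$.
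\end{abstract}

\section{Introduction}\label{sec:intro}

Errors in DNA storage, like the differences between two versions of a file, often come in clusters that mix insertions, deletions, and substitutions. Tang et al.~\cite{tang} model one cluster as a \emph{\textbf{$k$-substring edit}}, in which a substring of length at most $k$ gives way to an arbitrary string of length at most $k$. As in earlier work, $k$ is a constant.

A code of length $n$ for this error corrects one substitution, so it needs at least $\log n$ bits of redundancy. A greedy choice of codewords uses about $2\log n$ bits. Li et al.~\cite{li} closed the gap in the leading term with binary codes of redundancy $\log n+O(\log\log n)$. Ye and Ge~\cite{yege} extended that construction to all fixed alphabets and lowered the redundancy to $\log n+(8+o(1))\log\log n$.

This paper gives a simpler proof of these results. Theorem~\ref{thm:main} provides codes over any fixed alphabet with redundancy $\log n+4\log\log n+O(1)$ and polynomial-time decoding. Apart from the Chernoff bound, its proof uses no outside result. The price of the simplification is the additive constant, which is exponential in $k$.

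Section~\ref{sec:prelim} fixes notation, outlines the argument, and describes what it owes to earlier work. Section~\ref{sec:code} contains the construction and the complete proof.

\section{Notation, Overview, and Related Work}\label{sec:prelim}

\subsection{Basic Definitions and Notation}
Fix $q\ge2$ and $k\ge1$, and let $\Sigma=\{0,\dots,q-1\}$. Constants in $O(\cdot)$ depend only on $q$ and $k$, logarithms are binary, and $n$ is sufficiently large. Bold letters denote strings over $\Sigma$, which may be empty. We write $|\bw|$ for the length of $\bw$ and $\bw_{[i,j]}$ for $w_i\dotsm w_j$, and we set $\val(\bw)=\sum_i w_iq^{i-1}$.

An \emph{edit} is a replacement $\ba\bu\bb\to\ba\bv\bb$ with $|\bu|,|\bv|\le k$, where $\bu=\bv$ is allowed. The reverse of an edit is an edit. Two distinct strings $\bx,\bx'$ of equal length are \emph{confusable} if $\by\to\bx$ and $\by\to\bx'$ for some $\by$. A code $\cC\subseteq\Sigma^n$ corrects one $k$-substring edit exactly when it contains no confusable pair. Its redundancy is $\log(q^n/|\cC|)$.

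\subsection{Overview of the Techniques}
We first locate the edit approximately and then correct it with a small hash. The first step needs an integer weight $F$ that reacts only locally to an edit, yet is changed by \emph{every} burst of substitutions.

A natural attempt is to cut the string at the occurrences of a marker and add up checksums of the parts. This detects any burst that leaves the cuts in place. The difficulty is a burst that destroys one occurrence and creates another, since the changes in the checksums may then cancel. We avoid this case by using five markers and making the five sums the digits of $F$. An edit destroys at most two occurrences and creates at most two, so one of the five partitions keeps its cuts.

The position is read from $T$, the total weight of all prefixes, which is essentially the Varshamov--Tenengolts (VT) sketch of the increments of $F$. Suppose an edit changes the weight by $\Delta$ and the length by $d$. Moving the edit by $L$ positions then changes $T$ by about $L(\Delta-d\mu)$, where $\mu$ is the weight per symbol of the stretch crossed. Our markers are so long that $\mu$ is at most about $1/(3k)$, and in most strings so frequent that $\mu$ is bounded away from $0$. The integer $\Delta$ therefore cannot cancel $d\mu$ unless $\Delta=d=0$. One estimate thus covers all edits, whether or not they change the length or the number of parts.

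\subsection{Related Works}
Applying a VT sketch to an auxiliary sequence goes back to Levenshtein~\cite{lev}. Lenz and Polyanskii~\cite{lenz} and Bitar et al.~\cite{bitar} combined it with strings dense in a pattern to locate bursts of deletions. Gabrys et al.~\cite{gabrys} used a related method for a deletion or a transposition. We follow the locate-then-correct plan of these papers. Our bounds on $\mu$ play the role that local balance plays in the work of Ye, Sun, and Ge~\cite{ysg}.

The closest works are \cite{li} and \cite{yege}. Li et al.\ cut at the single pattern $0^k1^k$ and map each part to a combination of its length, a parity checksum, and its number of occurrences of $1^k$. They classify the ways in which a burst can shift the pattern, and they finish with the multiple-edit hash of Sima, Gabrys, and Bruck~\cite{sima}. Ye and Ge extend this partition and mapping, sharpen the localization in two separate cases, and finish with a distributed graph coloring~\cite{lgf}. For edits that change the length they also reach $\log n+O(1)$, which we do not improve. From \cite{li} we keep the idea of summing bounded checksums of the parts with weights of different scales. Our last step is the staggered-block argument of \cite{yege} (see also \cite{bitar,gabrys}) with a greedy coloring.

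The observation that a few errors must leave some of several patterns undisturbed is due to Brakensiek, Guruswami, and Zbarsky~\cite{bgz}, who store a separate hash for each pattern. Here that would cost $\log n$ bits per marker. Our contribution is to merge the partitions into one slowly growing weight, so that $\log n$ bits are paid only once.

\section{Asymptotically Optimal Codes for One Substring Edit}\label{sec:code}
The construction has three components: $a$) the weight $F$; $b$) a sketch that locates the edit to within $O(\log n)$ positions; and $c$) a hash that corrects an edit located in this way. We present them in turn and then assemble the code.

\subsection{Components of the Code Construction}

\paragraph{A weight that detects bursts of substitutions}
Let
\[
M=q^k+1,\qquad B=3M,\qquad \ell=kB^5 .
\]
The \emph{markers} are the five strings
\[
\bp_r=1\,0^{\ell+r}\,1,\qquad r=0,\dots,4 .
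\]
Different marker occurrences in a string contain different maximal runs of zeros. Hence they share at most one symbol, and their right ends are more than $\ell$ apart.

Cut a string $\bw$ just after each occurrence of $\bp_r$, and call the pieces its \emph{$r$-parts}. Thus $m$ occurrences give $m+1$ parts, the last of which may be empty. Let $f(\bs)\in\{1,\dots,M\}$ be the residue of $\val(\bs)$ modulo $M$. Let $F_r(\bw)$ be the sum of $f$ over the $r$-parts of $\bw$, and define the \emph{weight}
\[
F(\bw)=\sum_{r=0}^{4}B^rF_r(\bw).
\]

\begin{lemma}\label{lem:edit}
Let $\ba\bu\bb\to\ba\bv\bb$ be an edit, and let $\Delta=F(\ba\bv\bb)-F(\ba\bu\bb)$.
\begin{enumerate}
\item $|\Delta|<B^5$.
\item If a prefix $\bc$ of $\bb$ contains all five markers, then $F(\ba\bv\bc)-F(\ba\bu\bc)=\Delta$.
\item If $|\bu|=|\bv|$ and $\bu\ne\bv$, then $\Delta\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
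Call a marker occurrence in $\ba\bu\bb$ or $\ba\bv\bb$ \emph{touched} if it lies neither inside $\ba$ nor inside $\bb$. Each of the two strings has at most two touched occurrences. Indeed, the middle one of three would lie inside $\bu$ or $\bv$, and these are shorter than a marker.

Fix $r$ and let $\Delta_r=F_r(\ba\bv\bb)-F_r(\ba\bu\bb)$. Let $\balpha$ be the last $r$-part of $\ba$ and $\bbeta$ the first $r$-part of $\bb$. The two strings have the same $r$-parts before $\balpha$ and after $\bbeta$, and these cancel in $\Delta_r$. Each remaining stretch, $\balpha\bu\bbeta$ or $\balpha\bv\bbeta$, consists of one part, plus one more for each touched occurrence of $\bp_r$ in its string. So $\Delta_r$ is a difference of two integers between $1$ and $3M$, and $|\Delta_r|\le B-1$. Since $\Delta=\sum_rB^r\Delta_r$, this gives 1).

This description of $\Delta_r$ involves $\bb$ only through $\bbeta$. If the prefix $\bc$ contains $\bp_r$, then $\bbeta$ is also the first $r$-part of $\bc$. This gives 2).

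For 3), there are at most four touched occurrences in all, so some marker $\bp_r$ has none. For this $r$ both stretches are single parts. As $|\bu|=|\bv|$,
\[
\Delta_r\equiv q^{|\balpha|}\bigl(\val(\bv)-\val(\bu)\bigr)\pmod M .
\]
The right side is nonzero modulo $M$, because $\gcd(q,M)=1$ and $0<|\val(\bv)-\val(\bu)|<M$. Hence there is a least $s$ with $\Delta_s\ne0$, and $\Delta\equiv B^s\Delta_s\not\equiv0\pmod{B^{s+1}}$.
\end{proof}

\begin{example}
Let $q=k=2$ and, for illustration only, $\ell=2$. The edit
\[
100\,\underline{10}\,001\ \to\ 100\,\underline{01}\,001
\]
moves an occurrence of $\bp_0=1001$ and one of $\bp_1=10001$. We need not know what happens to $F_0$ and $F_1$. Each string is a single $2$-part, and $F_2$ changes from $2$ to $5$.
\end{example}

The length $\ell$ was chosen so that the weight grows slowly.

\begin{lemma}\label{lem:growth}
If $N$ marker occurrences of $\ba\bc$ end in $\bc$, then
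\[
N-O(1)\le F(\ba\bc)-F(\ba)\le \frac{|\bc|}{3k}+O(1).
\]
\end{lemma}

\begin{proof}
Let $N_r$ of them be occurrences of $\bp_r$. Appending $\bc$ replaces the last $r$-part of $\ba$ by $N_r+1$ parts, so $F_r$ increases by an amount between $N_r-M$ and $MN_r+M$. Hence $F$ increases by an amount between $N-O(1)$ and $MB^4N+O(1)$. Finally, $N\le|\bc|/\ell+1$ and $MB^4/\ell=1/(3k)$.
\end{proof}

\paragraph{Locating the edit}
Let $\lambda=\lceil\log n\rceil$, $\gamma=16(\ell+6)q^{\ell+6}$, and $\delta=\gamma\lambda$. Note that $\gamma$ is a constant.

\begin{definition}
A string in $\Sigma^n$ is \emph{\textbf{dense}} if each of its substrings of length $\delta$ contains at least $\lambda$ occurrences of every marker.
\end{definition}

Our sketch is the total weight of the prefixes,
\[
T(\bw)=\sum_{t=1}^{|\bw|}F(\bw_{[1,t]}).
\]

\begin{lemma}\label{lem:locate}
There is a positive integer $K$, depending only on $q$ and $k$, with the following property. Let $\bx\ne\bx'$ be dense strings in $\Sigma^n$ obtained from one string $\by$ by the edits
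\begin{equation}\label{eq:two}
\by=\ba\bu\bb\to\ba\bv\bb=\bx,\quad
\by=\ba'\bu'\bb'\to\ba'\bv'\bb'=\bx',
\end{equation}
where $L:=|\ba'|-|\ba|\ge0$. If $F(\bx)\equiv F(\bx')\pmod{2B^5}$ and $T(\bx)\equiv T(\bx')\pmod{Kn}$, then $L\le K\lambda$.
\end{lemma}

\begin{proof}
No implied constant in this proof depends on $K$. By Lemma~\ref{lem:edit}.1, $|F(\bx)-F(\bx')|<2B^5$, so $F(\bx)=F(\bx')$. Both edits therefore change the weight by the same $\Delta=O(1)$. They also change the length by the same $d=n-|\by|$, where $|d|\le k$. If $\Delta=d=0$, then Lemma~\ref{lem:edit}.3 gives $\bx=\by=\bx'$. Hence $(\Delta,d)\ne(0,0)$.

We claim that
\begin{equation}\label{eq:one}
T(\bx)-T(\by)=|\bb|\,\Delta+d\,F(\ba)+O(\delta).
\end{equation}
The prefixes of $\ba$ cancel. The $|\bv|$ prefixes of $\bx$ ending in $\bv$ and the $|\bu|$ prefixes of $\by$ ending in $\bu$ are each one edit away from $\ba$. By Lemma~\ref{lem:edit}.1, they contribute $dF(\ba)+O(1)$ in total. The other prefixes form $|\bb|$ pairs $\ba\bv\bc$, $\ba\bu\bc$, where $\bc$ is a nonempty prefix of $\bb$. Each pair contributes $O(1)$. If $|\bc|\ge\delta$, it contributes exactly $\Delta$ by Lemma~\ref{lem:edit}.2, because $\bc$ is a substring of the dense string $\bx$. This proves \eqref{eq:one}.

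Let $G=F(\ba')-F(\ba)$. Subtract from \eqref{eq:one} the same identity for $\bx'$. Since $|\bb|-|\bb'|=L+O(1)$, we obtain
\begin{equation}\label{eq:main}
T(\bx)-T(\bx')=L\Delta-dG+O(\delta).
\end{equation}
The string $\ba'$ extends $\ba$ by $L$ symbols. All but at most the first $k$ of these lie in $\bb$ and so form a substring of $\bx$. By density, they contain at least $\lambda\lfloor(L-k)/\delta\rfloor$ marker occurrences. Lemma~\ref{lem:growth} now gives
\[
G\ge \frac{L}{\gamma}-O(\delta)\qquad\text{and}\qquad |G|\le\frac{L}{3k}+O(1).
\]

In particular, the right side of \eqref{eq:main} is $O(n)$. For large $K$, the congruence therefore forces $T(\bx)=T(\bx')$, and so $|L\Delta-dG|=O(\delta)$. On the other hand, if $\Delta\ne0$, then
\[
|L\Delta-dG|\ge L-k|G|\ge 2L/3-O(1).
\]
If $\Delta=0$, then $d\ne0$ and
\[
|L\Delta-dG|\ge G\ge L/\gamma-O(\delta).
\]
Either way $L=O(\delta)=O(\lambda)$, so $L\le K\lambda$ for large $K$.
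\end{proof}

\paragraph{Correcting an edit whose position is roughly known}
Let $P=K\lambda+2k$. A string of length $O(P)$ admits $O(P)$ edits, so each string in $\Sigma^{2P}$ is confusable with $O(P^2)$ others. Coloring greedily in lexicographic order gives a map $\chi:\Sigma^{2P}\to\mathbb Z_D$, with $D=O(P^2)$, under which confusable strings get different colors.

Pad $\bx\in\Sigma^n$ on the right with zeros. For integers $0\le t<n/P$, let its $t$th \emph{block} be $\bx^{(t)}=\bx_{[tP+1,(t+2)P]}$. Define
\[
\psi(\bx)=\Bigl(\sum_{t\text{ even}}\chi(\bx^{(t)}),\ \sum_{t\text{ odd}}\chi(\bx^{(t)})\Bigr)\in\mathbb Z_D^2 .
\]

\begin{lemma}[cf.~\cite{bitar,yege}]\label{lem:local}
Let $\bx=\ba\bw\bc$ and $\bx'=\ba\bw'\bc$ be in $\Sigma^n$, where $\bw$ and $\bw'$ are confusable and have length at most $P$. Then $\psi(\bx)\ne\psi(\bx')$.
\end{lemma}

\begin{proof}
For $t=\lfloor|\ba|/P\rfloor$, block $t$ covers the positions of $\bw$. So the $t$th blocks of $\bx$ and $\bx'$ are confusable and have different colors. The other blocks of the same parity are disjoint from block $t$, so they agree in $\bx$ and $\bx'$. The two sums of that parity therefore differ.
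\end{proof}

\subsection{The Code and Its Redundancy}
With $K$ from Lemma~\ref{lem:locate}, let
\[
h(\bx)=\bigl(F(\bx)\bmod 2B^5,\ T(\bx)\bmod Kn\bigr).
\]
For any values $c_1$ of $h$ and $c_2$ of $\psi$, let
\[
\cC=\{\bx\in\Sigma^n \text{ dense}:\ h(\bx)=c_1,\ \psi(\bx)=c_2\}.
\]
The restriction to dense strings costs at most one bit.

\begin{lemma}\label{lem:dense}
For $n\ge10$, at least half of the strings in $\Sigma^n$ are dense.
\end{lemma}

\begin{proof}
Choose $\bx$ uniformly, and fix a marker and a window of length $\delta$. Split the window into $16q^{\ell+6}\lambda$ segments of length $\ell+6$. Independently, each segment begins with the marker with probability at least $q^{-(\ell+6)}$. The number $X$ of segments that do so is binomial with mean $m\ge16\lambda$. The Chernoff bound $\Pr[X\le m/2]\le e^{-m/8}$ gives $\Pr[X<\lambda]\le e^{-2\lambda}\le n^{-2}$. By a union bound over windows and markers, $\bx$ fails to be dense with probability at most $5/n$.
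\end{proof}

\begin{theorem}\label{thm:main}
Fix $q\ge2$ and $k\ge1$. For all $c_1,c_2$, the code $\cC$ corrects one $k$-substring edit and can be decoded in time polynomial in $n$. For some $c_1,c_2$, its redundancy is at most
\[
\log n+4\log\log n+O(1).
\]
\end{theorem}

\begin{IEEEproof}
The pair $(h,\psi)$ takes at most $2B^5KnD^2=O(n\log^4n)$ values. The redundancy bound follows from Lemma~\ref{lem:dense} and the pigeonhole principle.

Suppose that $\bx,\bx'\in\cC$ are confusable, and name them so that \eqref{eq:two} holds with $L\ge0$. By Lemma~\ref{lem:locate}, $L\le K\lambda$. Write $\by=\ba\bs\bc$, where
\[
|\bs|=\max\{|\bu|,\,L+|\bu'|\}\le K\lambda+k .
\]
Both edits take place within $\bs$, so $\bx=\ba\bw\bc$ and $\bx'=\ba\bw'\bc$ with $\bs\to\bw$ and $\bs\to\bw'$. The strings $\bw$ and $\bw'$ are distinct and have the same length, which is at most $|\bs|+k\le P$. Lemma~\ref{lem:local} gives $\psi(\bx)\ne\psi(\bx')$, a contradiction.

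To decode, list the $O(n)$ strings of length $n$ that are one edit away from the received string, and output the one in $\cC$. Membership can be tested in polynomial time, since $\chi$ is a greedy coloring of $q^{2P}=n^{O(1)}$ strings.
\end{IEEEproof}

The table for $\chi$ can be avoided by using the polynomial coloring of Linial~\cite{linial}, as in \cite{lgf,yege}. View each $\bw\in\Sigma^{2P}$ as a polynomial of degree less than $2P$ over $\mathbb F_p$, for a prime $p\ge q$. It agrees with each of the $O(P^2)$ strings confusable with it at fewer than $2P$ points. So for a suitable $p=O(P^3)$, there is a first point $\xi\in\mathbb F_p$ at which $\bw$ differs from all of them, and $(\xi,\bw(\xi))$ is a valid color. With this coloring, a membership test takes time $n(\log n)^{O(1)}$, decoding takes time $n^2(\log n)^{O(1)}$, and the redundancy is at most $\log n+12\log\log n+O(1)$.

\end{document}
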